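\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gmax}{g_{\max}}

\title{Sample size thresholds for tensor normal models via the energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derksen, Makam and Walter determined the sample sizes for which a tensor normal model almost surely has a bounded likelihood, a maximum likelihood estimate, and a unique one. Their proof depends on the theory of generic stabilizers and on a classification due to Elashvili. We give a short proof of the full theorem that treats real and complex models together. The classification is replaced by a count of weights and an inequality for the mean absolute value of a sum of independent random variables. Beyond linear algebra and elementary analysis, the proof uses only Sard's theorem.
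\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When observations are arrays, it is natural to model them by a Gaussian distribution whose concentration matrix has one Kronecker factor for each axis. Such a \emph{tensor normal model} has few parameters, so a \emph{maximum likelihood estimate (MLE)} can exist for very few samples. The exact number of samples needed depends on arithmetic properties of the dimensions.

For two factors, Soloveychik and Trushin~\cite{ST} gave a nearly sharp sufficient condition, Drton, Kuriki and Hoff~\cite{DKH} found the thresholds in several regimes, and Derksen and Makam~\cite{DM} found them all using quiver representations. Am\'endola, Kohn, Reichenbach and Seigal~\cite{AKRS} showed that these are questions about stability in invariant theory. For one complex tensor, the corresponding semistability problem had been solved by Bryan, Reichstein and Van Raamsdonk~\cite{BRVR}. Derksen, Makam and Walter~\cite{DMW} then settled the problem for any number of factors and samples. This paper gives an elementary proof of their theorem.

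\subsection{Tensor normal models}

Let $\F$ be $\R$ or $\C$, and write $\dag$ for the conjugate transpose. Over $\R$, the words Hermitian and unitary mean symmetric and orthogonal. A \emph{datum} is a tuple $(d_1,\dots,d_k;m)$ of positive integers with $k\geq1$. We put $n=d_1\cdots d_k$ and
\[
\cM=\{\Psi_1\otimes\dots\otimes\Psi_k : \Psi_i\in\F^{d_i\times d_i}\text{ is positive definite}\}.
\]
An $m$-tuple of samples is a point $Y$ of $V=(\F^{d_1}\otimes\dots\otimes\F^{d_k})^m$. This space has its standard inner product, and an $n\times n$ matrix acts on it sample by sample. Up to constants, the log-likelihood is
\[
l_Y(\Psi)=\frac m2\log\det\Psi-\frac12\langle Y,\Psi Y\rangle,\qquad \Psi\in\cM,
\]
and an MLE is a maximizer of $l_Y$. We consider three properties of a datum:
\begin{itemize}
\item[(N)] $l_Y$ is not bounded from above for any $Y\in V$;
\item[(E)] an MLE exists for almost every $Y\in V$;
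\item[(U)] exactly one MLE exists for almost every $Y\in V$.
\end{itemize}
Null sets are taken with respect to Lebesgue measure.

\subsection{Main results on sample size thresholds}

As in~\cite{BRVR,DMW}, let
\[
R=mn+\sum_{\emptyset\neq J\subseteq\{1,\dots,k\}}(-1)^{|J|}\gcd(d_j:j\in J)^2,
\qquad
\Delta=mn-1-\sum_{i=1}^k(d_i^2-1),
\]
and $\gmax=\max_{i<j}\gcd(d_i,d_j)$, with $\gmax=1$ if $k=1$.

\begin{theorem}[{\cite[Theorem 1.1]{DMW}}]\label{thm:main}
The following hold for every datum, over $\R$ and over $\C$.
\begin{enumerate}
\item If $R>0$, then \textup{(E)} holds. For $m\geq2$, \textup{(U)} holds if and only if $R>\gmax^2$ or $\gmax=1$. For $m=1$, \textup{(U)} holds if and only if $\Delta\geq-1$.
\item If $R=0$, then \textup{(E)} holds, and \textup{(U)} holds if and only if $\gmax=1$.
\item If $R<0$, then \textup{(N)} holds.
\end{enumerate}
\end{theorem}

Like~\cite{BRVR,DMW}, we reach this through a recursion. Reordering the dimensions, or deleting a dimension equal to one when $k\geq 2$, does not change the model. So we may assume that the datum is \emph{reduced}, meaning that $d_1\leq\dots\leq d_k$ and either $k=1$ or $d_1\geq2$. We call the data $(d,d;2)$ and $(2,d,d;1)$ with $d\geq2$ \emph{exceptional}. The next statement is the statistical form of \cite[Theorem 1.5]{DMW}.

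\begin{theorem}\label{thm:recursive}
Let the datum be reduced, and put $N=md_1\cdots d_{k-1}$.
\begin{enumerate}
\item If $d_k>N$, then \textup{(N)} holds.
\item If $d_k=N$, then \textup{(E)} holds, and \textup{(U)} holds if and only if $k=1$.
\item If $N/2<d_k<N$, then each of \textup{(N)}, \textup{(E)}, \textup{(U)} is unaffected by replacing $d_k$ with $N-d_k$.
\item If $d_k\leq N/2$, then \textup{(E)} holds, and \textup{(U)} holds if and only if the datum is not exceptional.
\end{enumerate}
\end{theorem}

\subsection{The method and earlier work}

The difficulty lies in part~(4). In~\cite{DMW} it is derived from the existence of generic stabilizers, Popov's criterion for closed orbits~\cite{Popov}, the index criteria of \cite{AVE,Elashvili}, and Elashvili's classification~\cite{Elashvili}. Further results from~\cite{AKRS,DM} carry the conclusion over to likelihoods and to the real field. We use none of these.

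Instead we argue as follows. If (U) fails, then Sard's theorem shows that some direction in $\cM$ has few weights on $V$ compared with its weights on the Lie algebra of $\prod_i\GL_{d_i}$. In probabilistic terms, there are independent centered random variables $x_i$, not all zero, with independent copies $x_i'$, such that
\[
mn\,\E|x_1+\dots+x_k|\leq\sum_i d_i^2\,\E|x_i-x_i'|.
\]
The energy inequality $2\E|x-y|\geq\E|x-x'|+\E|y-y'|$ rules this out for every datum in part~(4) other than the exceptional ones. Those are matrix pencils, which we treat directly.

Several ingredients have precedents. Comparing weights with roots is the idea behind the index of~\cite{AVE}, which uses their squares. Sums of absolute values are compared by Benoist and Kobayashi~\cite{BK} in connection with generic stabilizers, and the first inequality in~\eqref{eq:chain} appears there too. The energy inequality is due to Cram\'er and Sz\'ekely; see~\cite{SR}. For $k=2$, the condition $\sum_i d_i^2<mn$ that we meet below is the one in~\cite{ST}. Other sources are named where they are used. To our knowledge, what is new is the use of the energy inequality in the weight count, which removes the need for a classification.

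\subsection*{Organization of the paper}
Section~\ref{sec:likelihood} gives a criterion for a unique MLE. Section~\ref{sec:castling} proves the first three parts of Theorem~\ref{thm:recursive}, and Section~\ref{sec:stability} proves the fourth. Section~\ref{sec:uniform} deduces Theorem~\ref{thm:main}.

\section{Likelihood and stability}\label{sec:likelihood}

The material of this section is standard; compare \cite{KN,Wiesel,ST,AKRS}. We include the proofs.

\subsection{Removing the scale}

Let $\cP_d$ be the set of positive definite $d\times d$ matrices over $\F$ with determinant one, and let $\cP=\{\Psi\in\cM:\det\Psi=1\}$. Each element of $\cP$ is uniquely a product $\Psi_1\otimes\dots\otimes\Psi_k$ with $\Psi_i\in\cP_{d_i}$. Define
\[
f_Y(\Psi)=\langle Y,\Psi Y\rangle,\qquad\Psi\in\cP.
\]
For $\lambda>0$ we have $l_Y(\lambda\Psi)=\frac{mn}2\log\lambda-\frac\lambda2f_Y(\Psi)$. If $Y\neq0$, this is maximal exactly at $\lambda=mn/f_Y(\Psi)$, where it equals a constant minus $\frac{mn}2\log f_Y(\Psi)$. Hence, for $Y\neq0$, \emph{the MLEs correspond bijectively to the minimizers of $f_Y$}. Also, for every $Y$, \emph{$l_Y$ is unbounded from above if and only if $\inf f_Y=0$}.

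The group $G=\prod_i\GL_{d_i}(\F)$ acts on $V$ through the matrices $g=g_1\otimes\dots\otimes g_k$. We have
\begin{equation}\label{eq:equiv}
f_{gY}(\Psi)=|\det g|^{2/n}f_Y(\Psi^g),\qquad\text{where }\Psi^g=|\det g|^{-2/n}g^\dag\Psi g.
\end{equation}
Since $\Psi\mapsto\Psi^g$ permutes $\cP$, the number of minimizers is constant along $G$-orbits.

\subsection{A criterion for a unique MLE}

Let $\fp$ be the real vector space of matrices
\[
X=\sum_{i=1}^k I\otimes\dots\otimes X_i\otimes\dots\otimes I,\qquad X_i\in\F^{d_i\times d_i}\text{ Hermitian},\quad\tr X_i=0.
\]
The map $X\mapsto e^X=e^{X_1}\otimes\dots\otimes e^{X_k}$ is a homeomorphism from $\fp$ onto $\cP$. Write $V_{\leq t}(X)$ for the sum of the eigenspaces of $X$ in $V$ with eigenvalue at most $t$. We take the Hilbert--Mumford condition as our definition of stability.

\begin{definition}
A point $Y\in V$ is \emph{stable} if $Y\notin V_{\leq0}(X)$ for every nonzero $X\in\fp$.
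\end{definition}

\begin{lemma}\label{lem:stable}
If $Y$ is stable, then $f_Y$ has exactly one minimizer.
\end{lemma}

\begin{proof}
Let $X_+=\frac12(X+\sqrt{X^2})$ be the positive part of $X$. The function $X\mapsto\langle Y,X_+Y\rangle$ on $\fp$ is continuous and positively homogeneous, and by stability it is positive away from $0$. Since $e^s\geq\max(s,0)$, there is $c>0$ with
\[
f_Y(e^X)\geq\langle Y,X_+Y\rangle\geq c\|X\|\qquad\text{for all }X\in\fp.
\]
So the sublevel sets of $f_Y$ are compact, and a minimizer $\Psi$ exists.

Put $g=\Psi^{1/2}$. A second minimizer would have the form $ge^Xg$ with $0\neq X\in\fp$. If $Z_s$ is the component of $gY$ in the $s$-eigenspace of $X$, then
\[
f_Y(ge^{tX}g)=\sum_s e^{st}\|Z_s\|^2 .
\]
This function of $t\in\R$ is either strictly convex or constant. It is minimal at both $0$ and $1$, so it is constant. The unbounded curve $ge^{tX}g$ then lies in a sublevel set, a contradiction.
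\end{proof}

\section{Castling transforms}\label{sec:castling}

The substitution $d_k\mapsto N-d_k$ is a castling transform in the sense of~\cite{SK}. We show that it preserves the profile likelihood, so that both fields can be handled at once. For two factors, the profile likelihood is studied in~\cite{DKH}, and the identity~\eqref{eq:jacobi} is due to Drton, Grosdos and McCormack \cite[Section 3]{DGM}.

\subsection{Eliminating one factor}

Put $d=d_k$ and $N=md_1\cdots d_{k-1}$, and view $Y\in V$ as an $N\times d$ matrix. Let $\cP'$ be the set of $N\times N$ matrices $\Theta=I_m\otimes\Psi_1\otimes\dots\otimes\Psi_{k-1}$ with $\Psi_i\in\cP_{d_i}$. These have determinant one, and $\cP'$ is closed under inversion. Identifying $\cP$ with $\cP'\times\cP_d$, we have
\[
f_Y(\Theta,\Psi_k)=\tr(Y^\dag\Theta Y\,\Psi_k^T).
\]
Define $h_Y(\Theta)=\det(Y^\dag\Theta Y)$ for $\Theta\in\cP'$.

\begin{lemma}\label{lem:profile}
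If $Y$ has rank less than $d$, then $\inf f_Y=0$. If $Y$ has rank $d$, then $\inf f_Y=d\,(\inf h_Y)^{1/d}$, and the minimizers of $f_Y$ correspond bijectively to those of $h_Y$.
\end{lemma}

\begin{proof}
Fix $\Theta$ and let $S=Y^\dag\Theta Y$. If the rank is less than $d$, then $S$ is singular, so $c_\varepsilon=\det(S+\varepsilon I)^{1/d}$ tends to $0$ as $\varepsilon\downarrow0$. The choice $\Psi_k^T=c_\varepsilon(S+\varepsilon I)^{-1}$ gives $f_Y(\Theta,\Psi_k)\leq dc_\varepsilon$.

If the rank is $d$, then $S$ is positive definite. The inequality of arithmetic and geometric means, applied to the eigenvalues of $S^{1/2}\Psi_k^TS^{1/2}$, gives $\tr(S\Psi_k^T)\geq d(\det S)^{1/d}$. Equality holds for exactly one $\Psi_k\in\cP_d$, namely $\Psi_k^T=(\det S)^{1/d}S^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursive}, parts (1) and (2)]
If $d>N$, every $Y$ has rank less than $d$. If $d=N$, almost every $Y$ is invertible, and then $h_Y=|\det Y|^2$ is constant. So the MLEs correspond to the points of $\cP'$. For a reduced datum, $\cP'$ is a single point if and only if $k=1$.
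\end{proof}

\subsection{Passing to the orthogonal complement}

\begin{proof}[Proof of Theorem~\ref{thm:recursive}, part (3)]
Let $Y$ have rank $d<N$. Let $Y'$ be an $N\times(N-d)$ matrix whose columns span the orthogonal complement of the column space of $Y$. Then $Y'$ is a tuple of samples for $(d_1,\dots,d_{k-1},N-d;m)$. We claim that, for some $c>0$,
\begin{equation}\label{eq:jacobi}
h_Y(\Theta)=c\,h_{Y'}(\Theta^{-1})\qquad\text{for all }\Theta\in\cP'.
\end{equation}
Changing the basis of a column space multiplies $h$ by a positive constant, so we may assume that $U=(Y\ Y')$ is unitary. Then $Y^\dag\Theta Y$ is the upper left block of $H=U^\dag\Theta U$, and $Y'^\dag\Theta^{-1}Y'$ is the lower right block of $H^{-1}$. The latter block is the inverse of the Schur complement of the former. As $\det H=1$, the two blocks have the same determinant, which proves~\eqref{eq:jacobi}.

By Lemma~\ref{lem:profile}, $f_Y$ and $f_{Y'}$ have the same number of minimizers, and $\inf f_Y=0$ if and only if $\inf f_{Y'}=0$. The construction is symmetric in $Y$ and $Y'$, and the infimum is always $0$ for matrices without full column rank. So (N) holds for both data or for neither.

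For (E) and (U), use the coordinates
\[
Y=\begin{pmatrix}I\\Z\end{pmatrix}A,\qquad Y'=\begin{pmatrix}-Z^\dag\\I\end{pmatrix}A',
\qquad Z\in\F^{(N-d)\times d},\quad A\in\GL_d(\F),\quad A'\in\GL_{N-d}(\F).
\]
Each formula is a diffeomorphism onto an open set of full measure. For a given $Z$, the two column spaces are orthogonal complements, so the number of MLEs is one and the same function of $Z$ on both sides. Fubini's theorem finishes the proof.
\end{proof}

\section{Generic stability from the energy inequality}\label{sec:stability}

We now prove part~(4) of Theorem~\ref{thm:recursive}.

\subsection{Sums of independent random variables}

All random variables here are real and take finitely many values. A prime denotes an independent copy. Let $x,y$ be independent, with distribution functions $F,H$. Since $|x-y|=\int_\R|1_{x\leq t}-1_{y\leq t}|\,dt$, we have $\E|x-y|=\int_\R(F+H-2FH)\,dt$. Using this three times gives
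\begin{equation}\label{eq:energy}
2\,\E|x-y|-\E|x-x'|-\E|y-y'|=2\int_\R(F-H)^2\,dt.
\end{equation}
So the left side is nonnegative, and it vanishes only if $x$ and $y$ have the same law. This is the energy inequality.

\begin{lemma}\label{lem:key}
Let $p_1,\dots,p_k\geq0$ satisfy
\begin{equation}\label{eq:p}
p_i\leq\tfrac12\ \text{ for all }i,\qquad\sum_ip_i\leq1,\qquad p_i+p_j<1\ \text{ for all }i\neq j.
\end{equation}
If $x_1,\dots,x_k$ are independent, have mean zero, and are not all almost surely zero, then
\[
\E|x_1+\dots+x_k|>\sum_ip_i\,\E|x_i-x_i'|.
\]
\end{lemma}

\begin{proof}
If $k=1$, add $x_2=0$ and $p_2=0$. Put $e_i=\E|x_i-x_i'|$ and relabel so that $e_1\geq\dots\geq e_k$. Then $e_1>0$. With $u=x_1+x_2$ and $w=x_3+\dots+x_k$, we have
\begin{equation}\label{eq:chain}
\E|u+w|\ \geq\ \E|u|\ \geq\ \frac{e_1+e_2}2\ \geq\ \sum_ip_ie_i.
\end{equation}
The first inequality is the average of $\E|s+w|\geq|s|$ over the values $s$ of $u$. The second is~\eqref{eq:energy} for $x_1$ and $-x_2$. The third holds because $\sum_ip_ie_i\leq p_1e_1+(1-p_1)e_2$ and $p_1\leq\frac12$.

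Suppose that the first two are equalities. Then $x_1$ and $-x_2$ have the same law, so $e_1=e_2$ and $u=0$ with positive probability. Equality at $s=0$ forces $w=0$. Variances add, so $x_i=0$ for all $i\geq3$. Hence $\sum_ip_ie_i=(p_1+p_2)e_1<e_1$, and the third inequality is strict.
\end{proof}

\subsection{Counting weights}

We use Sard's theorem~\cite{Sard} in the following form: if a $C^\infty$ map from a second countable manifold to a Euclidean space has nowhere surjective differential, then its image is a null set.

\begin{proposition}\label{prop:generic}
If the numbers $p_i=d_i^2/(mn)$ satisfy~\eqref{eq:p}, then almost every $Y\in V$ is stable.
\end{proposition}

\begin{proof}
By the spectral theorem for each $X_i$, a point that is not stable lies in $G\cdot V_{\leq0}(X)$ for some nonzero $X\in\fp$ with all $X_i$ diagonal. For such $X$ the space $V_{\leq0}(X)$ is a coordinate subspace, and there are only finitely many of these. So we may fix $X$, write $V_{\leq t}=V_{\leq t}(X)$, and show that $G\cdot V_{\leq0}$ is null.

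Suppose it is not. By Sard's theorem, the action map $G\times V_{\leq0}\to V$ has surjective differential at some point $(g,Y)$, and hence, by equivariance, at $(1,Y)$. Let $E^i_{ab}$ be the matrix unit with entry $1$ in position $(a,b)$, acting on the $i$th tensor factor. Surjectivity means that
\begin{equation}\label{eq:span}
V=V_{\leq0}+\operatorname{span}_\F\{E^i_{ab}Y : 1\leq i\leq k,\ 1\leq a,b\leq d_i\}.
\end{equation}

Let $x_i(1),\dots,x_i(d_i)$ be the diagonal entries of $X_i$. The operator $E^i_{ab}$ shifts eigenvalues of $X$ by $x_i(a)-x_i(b)$. Since $Y\in V_{\leq0}$, it follows that $E^i_{ab}Y\in V_{\leq t}$ whenever $x_i(a)-x_i(b)\leq t$. So for every $t\geq0$, \eqref{eq:span} gives
\[
\dim_\F V/V_{\leq t}\ \leq\ \sum_i\#\{(a,b):x_i(a)-x_i(b)>t\}.
\]

Now regard the $x_i$ as independent random variables, by choosing their arguments uniformly and independently. They have mean zero and are not all zero. The eigenvalues of $X$ on $V$ are the numbers $x_1(a_1)+\dots+x_k(a_k)$, each tuple of indices occurring $m$ times. After division by $mn$, the last inequality therefore reads
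\[
\Pr(x_1+\dots+x_k>t)\ \leq\ \sum_ip_i\Pr(x_i-x_i'>t).
\]
Integrate over $t\geq0$, using that $\int_0^\infty\Pr(z>t)\,dt=\frac12\E|z|$ when $\E z=0$. We obtain $\E|x_1+\dots+x_k|\leq\sum_ip_i\E|x_i-x_i'|$, which contradicts Lemma~\ref{lem:key}.
\end{proof}

To check~\eqref{eq:p}, put $q=mn-\sum_id_i^2$.

\begin{lemma}\label{lem:q}
Suppose the datum is reduced and not exceptional, and $d_k\leq N/2$. Then $q\geq0$, and $q>0$ if $k\leq2$.
\end{lemma}

\begin{proof}
If $k=1$, then $q=d_1(m-d_1)>0$. Let $k\geq2$ and $M=md_1\cdots d_{k-2}$, so that $N=Md_{k-1}$. Since $t(N-t)$ increases on $[0,N/2]$,
\[
q=d_k(N-d_k)-\sum_{i<k}d_i^2\ \geq\ d_{k-1}(N-d_{k-1})-(k-1)d_{k-1}^2=(M-k)d_{k-1}^2.
\]
From $2d_{k-1}\leq2d_k\leq Md_{k-1}$ we get $M\geq2$. If $M=2$, then $d_{k-1}=d_k$ and the datum is exceptional. So $M\geq3$, which settles $k=2$ and $k=3$. For $k\geq4$ we have $M\geq2^{k-2}\geq k$.
\end{proof}

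\begin{proof}[Proof of Theorem~\ref{thm:recursive}, part (4), for data that are not exceptional]
We have $p_i\leq p_k=d_k/N\leq\frac12$, and $\sum_ip_i\leq1$ because $q\geq0$. The condition $p_i+p_j<1$ follows from $q>0$ if $k=2$, and from the positivity of a third $p_l$ if $k\geq3$. Proposition~\ref{prop:generic} and Lemma~\ref{lem:stable} now give (U).
\end{proof}

\subsection{Matrix pencils}

For both $(d,d;2)$ and $(2,d,d;1)$, a point of $V$ is a pair $(A,B)$ of $d\times d$ matrices, and $P\otimes Q$ acts on it by $(A,B)\mapsto(PAQ^T,PBQ^T)$. Normal forms of pencils are also used for these data in~\cite{DKH,DMW}.

\begin{proof}[Proof of Theorem~\ref{thm:recursive}, part (4), for exceptional data]
Almost surely, $A$ is invertible and $A^{-1}B$ has distinct eigenvalues $\lambda_1,\dots,\lambda_d\in\C$. Then $A^{-1}B$ is similar over $\F$ to a normal matrix $C$. Indeed, we can take $C$ diagonal, except that over $\R$ each pair $a\pm b\sqrt{-1}$ of non-real eigenvalues gives a block $\left(\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\right)$. By~\eqref{eq:equiv} we may assume that $Y=(I,C)$. Put $v_j=(1,\lambda_j)^T\in\C^2$ and
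\[
\varphi(\Phi)=\prod_{j=1}^dv_j^\dag\Phi v_j,\qquad\Phi\in\cP_2.
\]

\emph{Existence for $(d,d;2)$.} For later use we treat, for any $g\in\GL_2(\F)$ of determinant one, the pair
\[
Y_g=(A_1,A_2)=(g_{11}I+g_{12}C,\ g_{21}I+g_{22}C).
\]
The matrices $A_1$ and $A_2$ are diagonal in an orthonormal complex eigenbasis of $C$. So $S=A_1^\dag A_1+A_2^\dag A_2$ has the positive eigenvalues $\|gv_j\|^2$, and the pair $Z=(S^{-1/2}A_1,S^{-1/2}A_2)$, which is defined over $\F$, satisfies
\[
Z_1Z_1^\dag+Z_2Z_2^\dag=Z_1^\dag Z_1+Z_2^\dag Z_2=I.
\]
It follows that $\langle Z,XZ\rangle=\tr X_1+\tr X_2=0$ for all $X\in\fp$. As $e^s\geq1+s$, we get $f_Z(e^X)\geq\|Z\|^2=d$, with equality at $X=0$. Since $Y_g=(S^{1/2}\otimes I)Z$, \eqref{eq:equiv} shows that $f_{Y_g}$ attains its minimum, and that
\begin{equation}\label{eq:pencil}
\min_{P,Q\in\cP_d}f_{Y_g}(P\otimes Q)=d(\det S)^{1/d}=d\,\varphi(g^\dag g)^{1/d}.
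\end{equation}
The case $g=I$ proves (E) for $(d,d;2)$.

\emph{Existence for $(2,d,d;1)$.} Here $f_Y(g^\dag g\otimes P\otimes Q)=f_{Y_g}(P\otimes Q)$. By~\eqref{eq:pencil}, it suffices to show that $\varphi$ attains its minimum on $\cP_2$. (This is the problem that defines Tyler's estimator~\cite{Tyler} in dimension two.)

Let $d\geq3$. No two $v_j$ are parallel. So the second smallest of the numbers $|u^\dag v_j|^2$ is a positive continuous function of the unit vector $u\in\C^2$, and it is bounded below by some $\varepsilon>0$. Let $\Phi\in\cP_2$ have eigenvalues $s\geq s^{-1}$, and take for $u$ an eigenvector for $s$. Then at least $d-1$ factors of $\varphi(\Phi)$ are at least $\varepsilon s$, and every factor is at least $s^{-1}$. Thus $\varphi(\Phi)\geq\varepsilon^{d-1}s^{d-2}$, and $\varphi$ has compact sublevel sets.

Let $d=2$, and let $W$ be the matrix with columns $v_1,v_2$. Then $\varphi(\Phi)$ is the product of the diagonal entries of $W^\dag\Phi W$, so $\varphi(\Phi)\geq\det(W^\dag\Phi W)=|\det W|^2$. Equality holds when $\Phi$ is a multiple of $(WW^\dag)^{-1}$. This matrix has entries in $\F$, because for $\F=\R$ the set $\{v_1,v_2\}$ is closed under complex conjugation.

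\emph{Failure of uniqueness.} The pairs for which the $\lambda_j$ are distinct and lie in $\F$ form a nonempty open subset of $V$. For these, $C$ is diagonal. Choose a diagonal matrix $T\neq I$ in $\cP_d$. Let $D=T\otimes T^{-1}$ for the datum $(d,d;2)$, and $D=I_2\otimes T\otimes T^{-1}$ for the datum $(2,d,d;1)$. Then $D$ fixes $Y=(I,C)$, so if $\Psi$ minimizes $f_Y$, so does $D\Psi D$. These two minimizers have different diagonals, since $D$ is a positive diagonal matrix other than $I$. Hence (U) fails.
\end{proof}

\section{From the recursion to the uniform criterion}\label{sec:uniform}

We use an observation from \cite[Section 5]{DMW}. Let $C_i$ be the subgroup $(\frac1{d_i}\Z/\Z)^2$ of $(\Q/\Z)^2$. The intersection of the $C_j$ with $j\in J$ has order $\gcd(d_j:j\in J)^2$. So inclusion--exclusion gives
\begin{equation}\label{eq:R}
R=mn-|C_1\cup\dots\cup C_k|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
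The numbers $R$, $\Delta$ and $\gmax$ do not change when we reorder the dimensions or delete a dimension equal to one; for $R$, use~\eqref{eq:R}. Nor do they change under the substitution $d_k\mapsto N-d_k$. Indeed, it preserves $mn-d_k^2=d_k(N-d_k)$, and it preserves the gcd of any two or more dimensions because $d_i$ divides $N$ for $i<k$. None of these operations changes $m$, and each use of Theorem~\ref{thm:recursive}(3) lowers $n$. We may therefore assume that the datum is reduced and falls under part (1), (2) or (4) of Theorem~\ref{thm:recursive}. We check that Theorem~\ref{thm:main} gives the same answer in each case.

\smallskip
\emph{Case $d_k>N$.} By~\eqref{eq:R}, $R\leq Nd_k-d_k^2<0$, and (N) holds.

\smallskip
\emph{Case $d_k=N$.} Every $C_i$ lies in $C_k$, so $R=0$, and (E) holds. If $k\geq2$, then $\gmax\geq\gcd(d_1,d_k)=d_1\geq2$. So $\gmax=1$ if and only if $k=1$, that is, if and only if (U) holds.

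\smallskip
\emph{Case $d_k\leq N/2$, not exceptional.} Here (U) holds. By Lemma~\ref{lem:q}, $\Delta=q+k-1\geq0$. If $k=1$, then $R=q>0$ and $\gmax=1$. If $k\geq2$, choose $i\neq j$ with $|C_i\cap C_j|=\gmax^2$. Every other $C_l$ contains $0$, so it adds at most $d_l^2-1$ elements to $C_i\cup C_j$. Thus \eqref{eq:R} and Lemma~\ref{lem:q} give
\[
R\geq q+(k-2)+\gmax^2>\gmax^2.
\]
So $R>0$, and the criterion for (U) in Theorem~\ref{thm:main}(1) is met whatever the value of $m$.

\smallskip
\emph{Exceptional data.} Here (E) holds and (U) fails. For $(d,d;2)$ we have $R=d^2=\gmax^2>1$. For $(2,d,d;1)$ we have $R\geq2d^2-(d^2+3)>0$ and $\Delta=-2$. In both cases $R>0$ and the criterion for (U) is not met.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKRS} C.~Am\'endola, K.~Kohn, P.~Reichenbach and A.~Seigal, \emph{Invariant theory and scaling algorithms for maximum likelihood estimation}, SIAM J. Appl. Algebra Geom. 5 (2021). arXiv:2003.13662.

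\bibitem{AVE} E.~M. Andreev, E.~B. Vinberg and A.~G. Elashvili, \emph{Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. 1 (1967).

\bibitem{BK} Y.~Benoist and T.~Kobayashi, \emph{Tempered homogeneous spaces III}, J. Lie Theory 31 (2021). arXiv:2009.10389.

\bibitem{BRVR} J.~Bryan, Z.~Reichstein and M.~Van Raamsdonk, \emph{Existence of locally maximally entangled quantum states via geometric invariant theory}, Ann. Henri Poincar\'e 19 (2018). arXiv:1708.01645.

\bibitem{DM} H.~Derksen and V.~Makam, \emph{Maximum likelihood estimation for matrix normal models via quiver representations}, SIAM J. Appl. Algebra Geom. 5 (2021). arXiv:2007.10206.

\bibitem{DMW} H.~Derksen, V.~Makam and M.~Walter, \emph{Maximum likelihood estimation for tensor normal models via castling transforms}, arXiv:2011.03849 (2020).

\bibitem{DGM} M.~Drton, A.~Grosdos and A.~McCormack, \emph{Rational maximum likelihood estimators of Kronecker covariance matrices}, arXiv:2401.08280 (2024).

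\bibitem{DKH} M.~Drton, S.~Kuriki and P.~Hoff, \emph{Existence and uniqueness of the Kronecker covariance MLE}, Ann. Statist. 49 (2021). arXiv:2003.06024.

\bibitem{Elashvili} A.~G. Elashvili, \emph{Stationary subalgebras of points of the common state for irreducible linear Lie groups}, Funct. Anal. Appl. 6 (1972).

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, in Algebraic Geometry, Lecture Notes in Math. 732, Springer, 1979.

\bibitem{Popov} V.~L. Popov, \emph{Stability criteria for the action of a semisimple group on a factorial manifold}, Math. USSR-Izv. 4 (1970), 527--535.

\bibitem{Sard} A.~Sard, \emph{The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc. 48 (1942), 883--890.

\bibitem{SK} M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977).

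\bibitem{ST} I.~Soloveychik and D.~Trushin, \emph{Gaussian and robust Kronecker product covariance estimation: existence and uniqueness}, J. Multivariate Anal. 149 (2016). arXiv:1512.00336.

\bibitem{SR} G.~J. Sz\'ekely and M.~L. Rizzo, \emph{Energy statistics: a class of statistics based on distances}, J. Statist. Plann. Inference 143 (2013).

\bibitem{Tyler} D.~E. Tyler, \emph{A distribution-free $M$-estimator of multivariate scatter}, Ann. Statist. 15 (1987).

\bibitem{Wiesel} A.~Wiesel, \emph{Geodesic convexity and covariance estimation}, IEEE Trans. Signal Process. 60 (2012).

\end{thebibliography}

\end{document}
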